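\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\Ht}{\widetilde{H}^2(\G)}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Imag}{Im}

\title[Analyticity of quantum graph spectra]{Analyticity of the spectrum
of a quantum graph from one matrix exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}

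\begin{document}

\begin{abstract}
  We give a short, elementary proof of the theorem of Berkolaiko and
  Kuchment on the analytic dependence of the spectrum of a quantum graph
  on vertex conditions and edge lengths. The proof yields an explicit
  entire defining function and uses neither Fredholm theory nor Hilbert
  bundles. Consequences for the resolvent, the eigenfunctions and graphs
  with a variable $\delta$-type condition are also derived.
\end{abstract}

\maketitle

\section{Introduction}

Differential operators on metric graphs describe waves in thin branching
structures and serve as a testing ground for spectral geometry and quantum
chaos; see the monographs \cite{BKbook,Kur}. Such an operator is specified
by finitely many edge lengths and by the matrices of its vertex
conditions. Many arguments move these parameters and rely on the spectrum
moving analytically.

The general result of this kind is due to Berkolaiko and Kuchment
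\cite[Theorem~3.8]{BK}. For arbitrary complex vertex conditions of maximal
rank and arbitrary non-zero complex lengths, the graph of the spectrum is
the zero set of one analytic function, and the sets where the geometric
multiplicity is at least $k$ are analytic. Their argument trivializes the
bundle of operator domains by the theorems of Kuiper and Bungart, and then
invokes an index theorem and the analytic Fredholm theorem on a Stein
manifold. Kuchment and Zhao \cite{KZ} later gave a shorter argument, valid
on the Grassmannian of all vertex conditions. It produces local defining
functions, and it still rests on Hilbert bundles, the index theorem and
\cite[Theorem~4.11]{ZKKP}.

In this note the theorem is proved, in its global form, by solving one
linear system with constant coefficients. Section~\ref{sec:setup} fixes
the notation. Section~\ref{sec:spectrum} contains the whole proof: the
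defining function is $\det(C_0+C_1e^N)$, where $C_0$, $C_1$ and $N$ are
matrices polynomial in the parameters. The rest of
Section~\ref{sec:dependence} reads off the results on resolvents,
eigenfunctions, potentials and the Grassmannian.

The tool is classical, and we claim no novelty for it. It is the
characteristic determinant of a two-point boundary value problem
\cite{CL,Nai}. Regarding a graph as a vector problem on $[0,1]$ is also
standard (e.g., \cite{vBM}), as are edge transfer matrices \cite{Kur}. The
closest determinant is that of Kostrykin and Schrader
\cite[Lemma~3.1]{KS}, which detects the non-zero eigenvalues of a
self-adjoint graph. Hussein, Krej\v{c}i\v{r}\'{\i}k and Siegl
\cite[Section~4]{HKS} extend it to non-self-adjoint conditions, treating
the residual spectrum and the resolvent under a regularity assumption. The
final section of \cite{KZ} points out, with credit also to Berkolaiko,
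that any fundamental system turns the eigenvalue equation into a finite
linear system, but this is not used there to prove analyticity. Our
contribution is a complete derivation of the theorem along these lines, in
a form that needs no square root of the spectral parameter and no
exceptional cases.

Sections~\ref{sec:interlacing} and~\ref{sec:applications} concern a
$\delta$-type condition varying at one vertex. There we reprove the
interlacing theorem of \cite{BK} and deduce from the determinant the
irreducibility of the corresponding dispersion relation. The Appendix
shows that the global trivialization used in \cite{BK} does not exist once
a vertex has degree two or more, so that this step had to be replaced in
any case.

\section{The Hamiltonian and its parameters}
\label{sec:setup}

Let $\G$ be a finite metric graph with $E\geq1$ edges and no isolated
vertices. Loops and multiple edges are allowed. The edge $e$ is identified
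with $[0,L_e]$, where $0<L_e<\infty$, and
\[
  L_2(\G)=\bigoplus_e L_2(0,L_e),\qquad \Ht=\bigoplus_e H^2(0,L_e).
\]
For $f\in\Ht$ and a vertex $v$ of degree $d_v$, the vectors
$F(v),F'(v)\in\C^{d_v}$ list the values of $f$ and of its derivatives,
directed into the edges, at the edge ends meeting at $v$. Note that
$\sum_v d_v=2E$.

A set of vertex conditions is a collection $\cA=\{(A_v\;B_v)\}$, where
$A_v$ and $B_v$ are complex $d_v\times d_v$ matrices. Thus
$\cA\in\C^{2q}$ with $q=\sum_v d_v^2$. Let $U\subset\C^{2q}$ be the open
set on which every $(A_v\;B_v)$ has rank $d_v$. Edge lengths are varied
through scaling factors $\xi=\{\xi_e\}\in(\C\setminus\{0\})^E$. We write
$\Xi=\diag(\xi_e)$, and $\Xi_v$ for the diagonal $d_v\times d_v$ matrix of
the factors of the edge ends at $v$.

\begin{definition}[\cite{BK}]
  The operator $\cH_{\cA,\xi}$ in $L_2(\G)$ acts on the edge $e$ as
  $-\xi_e^{-2}d^2/dx^2$. Its domain consists of the $f\in\Ht$ with
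  \begin{equation}\label{E:vc}
    A_vF(v)+B_v\Xi_vF'(v)=0\quad\text{for every vertex }v.
  \end{equation}
\end{definition}

Self-adjointness is not assumed. The space of all parameters, the spectral
one included, is
\[
  \Omega=U\times(\C\setminus\{0\})^E\times\C\ni(\cA,\xi,\lambda).
\]

\section{Analytic dependence on the parameters}
\label{sec:dependence}

\subsection{Dependence of the spectrum}
\label{sec:spectrum}

To $f\in\Ht$ we attach the $\C^{2E}$-valued function
\[
  Y(t)=\begin{pmatrix}\{f_e(L_et)\}_e\\[2pt] \{f_e'(L_et)\}_e\end{pmatrix},
  \qquad 0\leq t\leq1.
\]
Each entry of $F(v)$ and $F'(v)$ is, up to sign, an entry of $Y(0)$ or
$Y(1)$. The $2E$ scalar equations \eqref{E:vc} therefore read
\begin{equation}\label{E:C}
  C_0Y(0)+C_1Y(1)=0,
\end{equation}
where $C_0$ and $C_1$ are $2E\times2E$ matrices polynomial in $(\cA,\xi)$.
With $L=\diag(L_e)$, put
\begin{equation}\label{E:M}
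  N=\begin{pmatrix}0&L\\-\lambda L\Xi^2&0\end{pmatrix},\qquad
  M=C_0+C_1e^N,\qquad \Phi=\det M.
\end{equation}
The entries of $M$, and hence $\Phi$, are entire functions of
$(\cA,\xi,\lambda)$.

The next statement is \cite[Theorem~3.8]{BK}, with the defining functions
made explicit.

\begin{theorem}\label{T:main}\indent
  \begin{enumerate}
  \item The set $\cS$ of points of $\Omega$ at which
    $\cH_{\cA,\xi}-\lambda\Id$ has no bounded inverse in $L_2(\G)$ is
    principal analytic. It is the zero set in $\Omega$ of the entire
    function $\Phi\not\equiv0$.
  \item For every $k\geq1$, the set $\cS_k$ of points of $\Omega$ at which
    $\dim\Ker(\cH_{\cA,\xi}-\lambda\Id)\geq k$ is analytic. It is the
    common zero set of the minors of $M$ of order $2E-k+1$ if $k\leq2E$,
    and it is empty if $k>2E$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Let $g\in L_2(\G)$. The equations
  $-\xi_e^{-2}f_e''-\lambda f_e=g_e$ for $f\in\Ht$ are equivalent to the
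  system
  \[
    Y'=NY+G,\qquad
    G(t)=\begin{pmatrix}0\\ \{-L_e\xi_e^2\,g_e(L_et)\}_e\end{pmatrix},
  \]
  for $Y\in H^1((0,1),\C^{2E})$. Its solutions are
  \begin{equation}\label{E:Y}
    Y(t)=e^{tN}c+\int_0^te^{(t-s)N}G(s)\,ds,\qquad c=Y(0)\in\C^{2E},
  \end{equation}
  and such a solution satisfies \eqref{E:C} exactly when
  \begin{equation}\label{E:c}
    Mc=-C_1\int_0^1e^{(1-s)N}G(s)\,ds.
  \end{equation}

  Taking $g=0$, we see that $f\mapsto Y(0)$ is an isomorphism of
  $\Ker(\cH_{\cA,\xi}-\lambda\Id)$ onto $\Ker M$. This proves~(2), and it
  shows that there is no inverse when $\Phi=0$.

  When $\Phi\neq0$, equation \eqref{E:c} has exactly one solution $c$ for
  each $g$, and \eqref{E:Y} gives
  $\max|Y|\leq\mathrm{const}\,\|g\|_{L_2(\G)}$. So the inverse exists and
  is bounded.

  Finally, $\Phi\neq0$ for $A_v=\Id$, $B_v=0$ and $\lambda=0$, because a
  linear function that vanishes at both ends of an edge is zero.
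\end{proof}

\begin{remark}\indent
  \begin{itemize}
  \item For $\xi_e\equiv1$ and $\lambda=\kappa^2$, the determinant of
    \cite{KS} equals $\pm(2\rmi\kappa)^E\Phi$. The extra factor comes from
    the basis $e^{\pm\rmi\kappa x}$, which degenerates at $\kappa=0$.
    Using the Cauchy data $Y(0)$ as coordinates avoids it.
  \item We have kept the convention of \cite{BK} in \eqref{E:vc}. A
    literal dilation of the edges gives $\Xi_v^{-1}$ in place of $\Xi_v$.
    The proof is then the same, with $M$ analytic for $\xi_e\neq0$.
  \end{itemize}
\end{remark}

\subsection{Dependence of the resolvent and the eigenfunctions}

The same two formulas contain Theorems~3.5 and~3.10 of \cite{BK}.

\begin{corollary}\label{C:res}\indent
  \begin{enumerate}
  \item On $\Omega\setminus\cS$, the resolvent
    $(\cH_{\cA,\xi}-\lambda\Id)^{-1}$ is an analytic function with values
    in the bounded operators $L_2(\G)\to\Ht$. As an operator in $L_2(\G)$
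    it is compact.
  \item The eigenspaces form a holomorphic vector bundle of rank $k$ over
    $\cS_k\setminus\cS_{k+1}$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  By \eqref{E:Y} and \eqref{E:c}, the map $g\mapsto Y$ is bounded from
  $L_2$ to $H^1$ and is analytic in the parameters wherever $M$ is
  invertible. The embedding $\Ht\subset L_2(\G)$ is compact. This
  gives~(1).

  Near a point of $\cS_k\setminus\cS_{k+1}$, reorder the rows and columns
  of $M$ so that its first $2E-k$ rows are $(M_1\;M_2)$ with $M_1$
  invertible. The kernel of these rows is
  $\{(-M_1^{-1}M_2y,\,y):y\in\C^k\}$. It contains $\Ker M$, and on $\cS_k$
  the two coincide by dimension. Applying $e^{tN}$ gives an analytic local
  basis of eigenfunctions.
\end{proof}

\subsection{Potentials and non-local conditions}
\label{sec:potential}

Let a potential $V\in L_2(\G)$ be added to $\cH_{\cA,\xi}$. The lower left
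block of $N$ becomes $\diag\big(L_e\xi_e^2(V_e(L_et)-\lambda)\big)$. The
role of $e^{tN}$ passes to the solution of $W'=NW$, $W(0)=\Id$, namely the
Peano--Baker series
\[
  W(t)=\Id+\sum_{n\geq1}\ \int_{t>t_1>\dots>t_n>0}
  N(t_1)\cdots N(t_n)\,dt_1\cdots dt_n .
\]
The $n$th term is a polynomial in $N$ of norm at most
$\|N\|_{L_1}^n/n!$. Hence $W$ is entire in $(\xi,\lambda,V)$, and
$\det W=1$ because $N$ has zero trace. Replace $e^{tN}$ by $W(t)$ and
$e^{(t-s)N}$ by $W(t)W(s)^{-1}$. The proofs above then go through with
$M=C_0+C_1W(1)$ and with $V$ as one more analytic parameter. We still have
$\Phi\not\equiv0$ for each fixed $V$, since the value of $\Phi$ at $\xi=0$
depends on neither $V$ nor $\lambda$, and for $A_v=\Id$, $B_v=0$ it is
$\pm\prod_eL_e$.

The block structure of the vertex conditions was not used either. A point
of the Grassmannian of $2E$-dimensional subspaces of $\C^{4E}$ is a
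condition of the form \eqref{E:C}. In each standard chart, the entries of
$(C_0\;C_1)$ can be taken to be $0$, $1$ or chart coordinates. Then
$\det(C_0+C_1W(1))$ defines the spectrum in that chart, which proves the
analyticity theorem of \cite{KZ}.

\section{Interlacing}
\label{sec:interlacing}

In this section and the next, $\xi_e\equiv1$, the potential $V\in L_2(\G)$
is real, and self-adjoint conditions are fixed at all vertices but one,
$v$. Let $X\subset\Ht$ consist of the functions that satisfy these
conditions and are continuous at $v$. For $f\in X$ write
\[
  \cH f=-f''+Vf,\qquad a_f=f(v),\qquad b_f=\sum_{j=1}^{d_v}F_j'(v).
\]
Integration by parts gives Green's identity on $X$,
\begin{equation}\label{E:green}
  (\cH f,g)-(f,\cH g)=b_f\overline{a_g}-a_f\overline{b_g}.
\end{equation}

Let $\cH_\alpha$ be $\cH$ with the $\delta$-type condition
$b_f=\alpha a_f$, where $\alpha\in\R$, or with $a_f=0$ if $\alpha=\infty$.
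We use the following standard facts \cite{Kuc,BKbook}. The operator
$\cH_\alpha$ is self-adjoint and has discrete spectrum
$\lambda_1(\alpha)\leq\lambda_2(\alpha)\leq\dots$. For finite $\alpha$ its
quadratic form is $h_\alpha[f]=h_0[f]+\alpha|f(v)|^2$, on a domain
independent of $\alpha$. The form $h_\infty$ is the restriction of $h_0$
to the functions with $f(v)=0$.

\begin{theorem}[{\cite[Theorem~5.1]{BK}}]\label{T:inter}
  If $-\infty<\alpha<\alpha'\leq\infty$, then
  \[
    \lambda_n(\alpha)\leq\lambda_n(\alpha')\leq\lambda_{n+1}(\alpha).
  \]
  Both inequalities are strict if $\lambda_n(\alpha')$ is simple and its
  eigenfunction $f$ has $(a_f,b_f)\neq(0,0)$.
\end{theorem}

The min-max argument below is that of \cite{BK}. For strictness, Green's
identity takes the place of the eigenvalue derivative used there; compare
the equality criteria in \cite{BKKM}.

\begin{proof}
  The first inequality follows from $h_\alpha\leq h_{\alpha'}$ by the
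  min-max principle. The span of the first $n+1$ eigenfunctions of
  $\cH_\alpha$ contains an $n$-dimensional space of functions vanishing at
  $v$. On that space $h_{\alpha'}=h_\alpha$, which gives the second
  inequality.

  Under the additional hypothesis, suppose that $\lambda_n(\alpha')$ is
  also an eigenvalue of $\cH_\alpha$, with eigenfunction $g$. Then
  \eqref{E:green} reads $(b_f-\alpha a_f)\overline{a_g}=0$. The first
  factor is non-zero, so $a_g=0$ and $b_g=\alpha a_g=0$. Thus $g$ is an
  eigenfunction of $\cH_{\alpha'}$ independent of $f$, contrary to
  simplicity.
\end{proof}

\section{An application: the dispersion relation at one vertex}
\label{sec:applications}

For $z\in\C$, let $\cH(z)$ be $\cH$ with the condition
\begin{equation}\label{E:z}
  z(a_f-\rmi b_f)-(a_f+\rmi b_f)=0.
\end{equation}
For $z=e^{\rmi\varphi}$ with $-\pi<\varphi\leq\pi$, this is $\cH_\alpha$
with $\alpha=\tan(\varphi/2)$. Our $z$ is the reciprocal of the parameter
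in \cite{BK}, so that $\alpha$ does increase counter-clockwise.

Theorem~6.1 of \cite{BK} splits the spectrum of $\cH(z)$ into a fixed set
and the values of one irreducible multivalued function. The proof there
follows eigenvalue branches through their crossings. We solve for $z$ as a
function of $\lambda$ instead. The function $s$ obtained below is a Cayley
transform of the Titchmarsh--Weyl function at $v$ (see, e.g., \cite{Roh}),
and the argument for the monotonicity of its phase is classical. A related
scattering approach appears in \cite{BBS}.

\begin{theorem}\label{T:spiral}
  There are a discrete set $\Delta\subset\R$, bounded from below, and a
  real analytic bijection $\theta:\R\to(-\pi,\infty)$ with $\theta'>0$,
  such that
  \begin{equation}\label{E:spiral}
    \sigma(\cH(z))=\Delta\cup\{\lambda\in\R: e^{\rmi\theta(\lambda)}=z\}
    \qquad\text{for }|z|=1.
  \end{equation}
  Thus $\sigma(\cH(z))=\Delta\cup\Lambda(z)$, where the multivalued
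  function $\Lambda(z)=\theta^{-1}(-\rmi\log z)$ is analytic near the unit
  circle and real on it. All branches of $\Lambda$ are analytic
  continuations of one another and increase counter-clockwise.
\end{theorem}

\begin{proof}
  Write the conditions at $v$ as $d_v-1$ continuity equations together
  with \eqref{E:z}. Then $z$ enters only one row of $M$, so
  $\Phi=zP(\lambda)-Q(\lambda)$ with $P$ and $Q$ entire. Here $P$ is the
  determinant for the condition $a_f-\rmi b_f=0$. If $f\in X$ and
  $\cH f=\lambda f$, then \eqref{E:green} gives
  \begin{equation}\label{E:flux}
    |a_f-\rmi b_f|^2-|a_f+\rmi b_f|^2=4\Imag\lambda\,\|f\|^2.
  \end{equation}
  Hence $P$ has no zeros in the upper half-plane, and $s=Q/P$ is
  meromorphic.

  Wherever $P(\lambda)\neq0$, the number $\lambda$ is an eigenvalue of
  $\cH(s(\lambda))$. By \eqref{E:flux}, $|s|<1$ above the real axis and
  $|s|>1$ below it. So $s$ has no real poles, and near $\R$ we can write
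  $s=e^{\rmi\theta}$, where $\theta$ is analytic, real on $\R$, and has
  $\Imag\theta>0$ above $\R$. For $\lambda_0\in\R$, the leading term
  $c(\lambda-\lambda_0)^n$ of $\theta(\lambda)-\theta(\lambda_0)$ must
  then have non-negative imaginary part in the upper half-plane. This
  forces $n=1$ and $c>0$, that is, $\theta'>0$. On $\R$ we have
  $\Phi=P\cdot(z-e^{\rmi\theta})$, so \eqref{E:spiral} holds with $\Delta$
  the set of real zeros of $P$. Being contained in $\sigma(\cH_0)$, this
  set is discrete and bounded from below.

  It remains to find the range of $\theta$. If $\alpha\in\R$ and
  $\lambda<\lambda_1(\alpha)$, then $\lambda$ is not an eigenvalue of any
  $\cH_{\alpha'}$ with $\alpha\leq\alpha'\leq\infty$. Therefore
  $\theta(\lambda)\in(-\pi,2\arctan\alpha)$ modulo $2\pi$. Letting
  $\alpha\to-\infty$ and shifting $\theta$ by a multiple of $2\pi$, we get
  $\theta(-\infty)=-\pi$.

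  Next, infinitely many members $f$ of an orthonormal eigenbasis of
  $\cH_0$ have $a_f\neq0$. Indeed, eigenfunction expansions of elements of
  the domain converge in $\Ht$ by Corollary~\ref{C:res}(1). If only
  finitely many $a_f$ were non-zero, $u\mapsto u(v)$ would be
  $L_2$-bounded on the domain, and narrow bumps equal to $1$ near $v$ show
  that it is not. Take such an $f$, with eigenvalue $\lambda$. Let
  $\mu=\lambda+\rmi\varepsilon$ with $\varepsilon>0$, and let $g$ be an
  eigenfunction of $\cH(s(\mu))$ for $\mu$. By \eqref{E:flux} we may
  normalize it by $a_g-\rmi b_g=1$, and then $4\varepsilon\|g\|^2\leq1$.
  Since $b_f=0$, identity \eqref{E:green} gives
  \[
    |s(\mu)-1|\,|a_f|=2|b_g\overline{a_f}|=2\varepsilon|(g,f)|
    \leq\sqrt{\varepsilon}.
  \]
  So $s(\lambda)=1$. This happens for infinitely many $\lambda$, whence
  $\theta(+\infty)=\infty$.

  The assertions about $\Lambda$ follow because $\theta^{-1}$ is a single
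  increasing analytic function on the interval $(-\pi,\infty)$.
\end{proof}

\appendix
\section{The bundle of domains is not analytically trivial}

Let $\cD_\cA\subset\Ht$ be the domain of $\cH_{\cA,\xi}$ for
$\xi_e\equiv1$. Lemma~3.1 of \cite{BK} states that $U$ is a domain of
holomorphy, and Theorem~3.4(2) there deduces that the spaces $\cD_\cA$ form
an analytically trivial bundle over $U$. However, the complement of $U$ has
codimension $\min_v(d_v+1)\geq2$, so every function analytic in $U$ extends
across it. The triviality fails as well. The obstruction is the familiar
bundle $\{u:w\cdot u=0\}$ over $\C^3\setminus\{0\}$, which does not extend
to the origin as a bundle (see, e.g., \cite{Iva}). The local argument of
\cite{KZ} is not affected.

\begin{proposition}
  Suppose that some vertex $v$ has $d_v\geq2$. Then for no Hilbert space
  $H$ is there an analytic family of bounded injective operators
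  $T(\cA):H\to\Ht$, $\cA\in U$, with ranges $\cD_\cA$.
\end{proposition}

\begin{proof}
  Let $Z\subset\Ht$ consist of the functions that vanish at all edge ends
  except possibly the first one at $v$. The map
  $\tau f=(F_1(v),F_1'(v),F_2'(v))$ takes $Z$ onto $\C^3$. Let $\rho$ be a
  linear right inverse of it. Below, the dot and cross products on $\C^3$
  are complex bilinear. For $w\in\C^3\setminus\{0\}$, the conditions
  $f\in Z$ and $w\cdot\tau f=0$ define a point $\cA(w)\in U$ that depends
  affinely on $w$.

  Suppose that $T$ exists, write $T(w)=T(\cA(w))$, and define
  \[
    J(w)=\tau T(w):H\to\C^3,\qquad
    K(w)c=T(w)^{-1}\rho(w\times c),\quad c\in\C^3.
  \]
  Both are analytic in $w\neq0$. For $K$, take a bounded left inverse $R$
  of $T(w_0)$, which exists because the range is closed. Near $w_0$ one
  has $K(w)c=(RT(w))^{-1}R\rho(w\times c)$.

  By Hartogs' theorem, a Banach space valued function analytic in
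  $\C^3\setminus\{0\}$ extends analytically to the origin. So $J$ and $K$
  extend. The linear terms of the identities $w\cdot J(w)=0$ and
  $K(w)w=0$ give $J(0)=0$ and $K(0)=0$. But then
  $w\times c=J(w)K(w)c=O(|w|^2)$ as $w\to0$, which is false for $c\neq0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBS} R.~Band, G.~Berkolaiko and U.~Smilansky, \emph{Dynamics of
nodal points and the nodal count on a family of quantum graphs}, Ann. Henri
Poincar\'e \textbf{13} (2012), 145--184.

\bibitem{vBM} J.~von Below and D.~Mugnolo, \emph{The spectrum of the
Hilbert space valued second derivative with general self-adjoint boundary
conditions}, Linear Algebra Appl. \textbf{439} (2013), 1792--1814.

\bibitem{BKKM} G.~Berkolaiko, J.~B. Kennedy, P.~Kurasov and D.~Mugnolo,
\emph{Surgery principles for the spectral analysis of quantum graphs},
Trans. Amer. Math. Soc. \textbf{372} (2019), 5153--5197.

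\bibitem{BK} G.~Berkolaiko and P.~Kuchment, \emph{Dependence of the
spectrum of a quantum graph on vertex conditions and edge lengths}, in
Spectral Geometry, Proc. Sympos. Pure Math. 84, Amer. Math. Soc., 2012,
117--137. Statements are cited from the preprint arXiv:1008.0369.

\bibitem{BKbook} G.~Berkolaiko and P.~Kuchment, \emph{Introduction to
Quantum Graphs}, Math. Surveys Monogr. 186, Amer. Math. Soc., 2013.

\bibitem{CL} E.~A. Coddington and N.~Levinson, \emph{Theory of Ordinary
Differential Equations}, McGraw-Hill, 1955.

\bibitem{HKS} A.~Hussein, D.~Krej\v{c}i\v{r}\'{\i}k and P.~Siegl,
\emph{Non-self-adjoint graphs}, Trans. Amer. Math. Soc. \textbf{367}
(2015), 2921--2957.

\bibitem{Iva} S.~Ivashkovich, \emph{Bochner--Hartogs type extension theorem
for roots and logarithms of holomorphic line bundles}, arXiv:1104.3317.

\bibitem{KS} V.~Kostrykin and R.~Schrader, \emph{Laplacians on metric
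graphs: eigenvalues, resolvents and semigroups}, in Quantum Graphs and
Their Applications, Contemp. Math. 415, Amer. Math. Soc., 2006, 201--225.

\bibitem{Kuc} P.~Kuchment, \emph{Quantum graphs I. Some basic structures},
Waves Random Media \textbf{14} (2004), S107--S128.

\bibitem{KZ} P.~Kuchment and J.~Zhao, \emph{Analyticity of the spectrum and
Dirichlet-to-Neumann operator technique for quantum graphs}, J. Math. Phys.
\textbf{60} (2019); arXiv:1907.03035.

\bibitem{Kur} P.~Kurasov, \emph{Spectral Geometry of Graphs}, Oper. Theory
Adv. Appl. 293, Birkh\"auser, 2024.

\bibitem{Nai} M.~A. Naimark, \emph{Linear Differential Operators, Part I},
Ungar, 1967.

\bibitem{Roh} J.~Rohleder, \emph{Recovering quantum graph spectrum from
vertex data}, arXiv:1411.3835.

\bibitem{ZKKP} M.~G. Zaidenberg, S.~G. Krein, P.~A. Kuchment and A.~A.
Pankov, \emph{Banach bundles and linear operators}, Russian Math. Surveys
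\textbf{30} (1975), no.~5, 115--175.

\end{thebibliography}

\end{document}
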